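\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{a4wide}

\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lemma}[thm]{\sc Lemma}
\newtheorem{cor}[thm]{\sc Corollary}
\newtheorem{prop}[thm]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{\sc Definition}
\newtheorem{ex}[thm]{\sc Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mor}{\operatorname{Mor}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[Woronowicz construction in every dimension]{Quantum groups of twisted
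determinants supported on permutations.\\ Classification in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N\geq 2$ we classify the compact matrix quantum groups given by the
Woronowicz construction when the array in the twisted determinant condition is a
nowhere-zero function on permutations. The answer was known for $N\leq 3$. Each
of these quantum groups is an extension of a finite group by a twisted version
of $S(U_{q_1}(n_1)\times\dots\times U_{q_k}(n_k))$. A subgroup of $S_N$ with a
$1$-cocycle, read off from the array, is a complete invariant, and we determine
which such pairs occur. For $N=3$ we also settle the isomorphism questions left
open by Kula.
\end{abstract}
\maketitle

\section{Introduction}

Woronowicz \cite{W88} attached a compact quantum group to each nondegenerate
array $E\in(\C^N)^{\otimes N}$. Its algebra is generated by the entries of a
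universal unitary matrix $u$ whose $N$-th tensor power fixes $E$. The array
$E_\sigma=(-q)^{\mathrm{inv}(\sigma)}$ gives $SU_q(N)$, and other choices give
$U_q(2)$ \cite{Wys} and $SO_q(3)$ \cite{Lan}. A purely algebraic version of the
construction is studied in \cite{BDV}.

In the first two examples the support of $E$ is exactly the set of permutations.
Kula \cite{Kul} named the quantum groups of such arrays \emph{PW-quantum groups}
and listed them for $N=3$. They are the torus $\T^2$ and three families
$U_q(2)$, $A_{p,k,m}(3)$ and $SU_{p,m}(3)$. She asked whether PW-quantum groups
can be described in arbitrary dimension, and which members of her list are
isomorphic. To our knowledge, no classification has been obtained for any
$N\geq4$.

The aim of this paper is to answer both questions. To an array $E$ we assign a
subgroup $W(E)\subset S_N$, defined by elementary identities between the entries
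of $E$, together with the cocycle that describes how $W(E)$ moves $E$. The main
result (Theorem \ref{thm_class}) says that this pair is a complete invariant of
the compact matrix quantum group, and it characterizes the pairs which occur.
Theorem \ref{thm_struct} describes the quantum group itself: it is an extension
$$1\longrightarrow \LL_c\longrightarrow \G_E\longrightarrow\Gamma
\longrightarrow 1,$$
where $\Gamma$ is an ordinary finite group and $\LL_c$ is a twisted
$q$-deformation of a group $S(U(n_1)\times\dots\times U(n_k))$. We also decide
when $\G_E$ is classical and when it is of Kac type. For $N=3$ we obtain the
classification up to arbitrary isomorphism (Theorem \ref{thm_three}). In
particular, the symmetry $(k,m)\leftrightarrow(m,k)$ of $A_{p,k,m}(3)$ suggested
in \cite{Kul} fails, and $m$ is an invariant of $SU_{p,m}(3)$.

The building blocks of the answer are known. Multiparameter deformations of
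$GL_n$ go back to \cite{Res,AST}; see \cite{GJ} for a recent study of a compact
form with $n=3$. Neshveyev and Yamashita constructed twists of $SU_q(N)$ in
\cite{NY1}. In \cite{NY2} they classified, up to isomorphism, the non-Kac quantum
groups with the fusion rules and dimensions of $SU(N)$; this covers $\LL_c$ when
$k=1$ and $q<1$. The groups $U_q(2)$ were classified in \cite{GS} for $q$ not a
root of unity. Extensions whose components are noncommutative tori appear in
\cite{HM}, and related groups occur among the subgroups of $SU_{-1}(3)$
\cite{BY}. Our contribution is to show, with no assumption on fusion rules, that
the construction produces nothing else, and to determine exactly what it does
produce.

As in \cite{Kul}, relations are deduced from morphisms between tensor powers of
$u$, and Section \ref{ssec_between} uses variants of the two contraction
operators of that paper. The central object here is a different morphism, the
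projection onto the subcorepresentation generated by the vectors
$e_i\otimes e_i$. We estimate the singular values of its rotation, an operation
known in subfactor theory as the Fourier transform \cite{Jon}.

\medskip
The paper is organized as follows. Section \ref{sec_general} contains the
definitions and the main statements. In Section \ref{sec_morphisms} we find a
partition of the index set that is respected by $\G_E$, and in Section
\ref{sec_decomp} we show that $\G_E$ permutes its parts classically. Commutation
relations are derived in Section \ref{sec_comm}, and the groups $\LL_c$ are
described in Section \ref{sec_levi}. The main theorems are proved in Section
\ref{sec_class}. Section \ref{sec_three} treats $N=3$.

\section{General theory}\label{sec_general}

Throughout, $N\geq2$, $[N]=\{1,\dots,N\}$ and $H=\C^N$. Scalar products are
linear in the second variable. For a word $s=s_1\cdots s_m$ in the alphabet
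$[N]$ we put $e_s=e_{s_1}\otimes\dots\otimes e_{s_m}$. If $x$ is a matrix over an
algebra, $x^{\otimes m}$ has the entries $x_{st}=x_{s_1t_1}\cdots x_{s_mt_m}$.
Permutations are written as words, so $g\sigma=g(\sigma_1)\cdots g(\sigma_N)$. A
function $\psi$ on $S_N$ is identified with the vector
$\sum_\sigma\psi(\sigma)e_\sigma$, and we put $\psi^g(\sigma)=\psi(g\sigma)$. We
use complete reducibility, Frobenius reciprocity and the orthogonality relations
for compact quantum groups as presented in \cite{W87,NT}.

By an \emph{array} we always mean a function $E:S_N\to\C^*$, extended by zero to
all other words. Let $\A$ be the universal unital C$^*$-algebra generated by the
entries of an $N\times N$ matrix $u$ such that
\begin{equation}\tag{TD}\label{TD}
u \text{ is unitary},\qquad u^{\otimes N}E=E .
\end{equation}
By \cite[Theorem 1.4]{W88}, $\G_E=(\A,u)$ is a compact matrix quantum group. It
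is called a \emph{PW-quantum group of dimension $N$}. Two such groups $(\A,u)$
and $(\A',u')$ are \emph{identical} if some isomorphism $\A'\to\A$ sends $u'$ to
$u$. They are \emph{similar} if some isomorphism sends $u'$ to $UuU^*$ with
$U\in U(N)$. They are \emph{isomorphic} if some isomorphism preserves the
comultiplication.

\subsection{Weyl data}
Call a matrix $c=[c_{ij}]$ \emph{skew} if $c_{ii}=c_{ij}c_{ji}=1$ for all
$i,j\in[N]$. Products, quotients and moduli of skew matrices are taken entrywise.
Let $D^c(\sigma)$ be the product of the $c_{ij}$ over all $i<j$ such that $j$
precedes $i$ in $\sigma$. This array is characterized by
$$D^c(12\cdots N)=1,\qquad D^c(rjis)=c_{ij}\,D^c(rijs),$$
where $r,s$ are words. Put $\chi_i(c)=\prod_jc_{ij}$. A \emph{twisting function}
is a function $\kappa D^\theta$, where $\kappa\in\T$ and $\theta$ is a skew matrix
with entries in $\T$ and with $\chi_i(\theta)=1$ for all $i$.

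\begin{defi}
Let $W$ be a subgroup of $S_N$. A \emph{cocycle} on $W$ is a family of functions
$\phi_g:S_N\to\C^*$, $g\in W$, such that $\phi_{gh}=(\phi_g)^h\phi_h$. An element
$g$ is a \emph{symmetry} if $\phi_g$ is a twisting function. A transposition
$g=(ij)$ is a \emph{link} if there are $a\in\C^*$ and $\tau_k\in\T$
$(k\neq i,j)$ such that
\begin{equation}\label{eq_link}
\phi_g(r\,i\,s\,j\,t)=a\prod_{k\in s}\tau_k\quad\text{for all }risjt\in S_N,
\qquad a\prod_{k\neq i,j}\tau_k=\bar a .
\end{equation}
The pair $(W,\phi)$ is a \emph{Weyl datum} if $W$ is generated by its symmetries
and links.
\end{defi}

An array $E$ defines the cocycle $\phi_g=E^g/E$ on all of $S_N$. Let $W(E)$ be the
subgroup generated by its symmetries and links. The restriction of $\phi$ to
$W(E)$ is the \emph{Weyl datum of $E$}. The orbits of the subgroup generated by
the links alone are the \emph{blocks} of $E$. A permutation $h$ \emph{relabels}
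$E$ to $E^h$, and it relabels $(W,\phi)$ to the datum on $h^{-1}Wh$ given by
$h^{-1}gh\mapsto(\phi_g)^h$.

\begin{thm}[Classification Theorem]\label{thm_class}
Let $N\geq2$.
\begin{enumerate}
\item $\G_E$ and $\G_{E'}$ are identical if and only if $E$ and $E'$ have the
same Weyl datum.
\item They are similar if and only if their Weyl data differ by a relabelling.
\item Every Weyl datum is the Weyl datum of an array.
\end{enumerate}
\end{thm}

\subsection{The quantum group of a Weyl datum}
Let $\cB$ be a partition of $[N]$. For $B\in\cB$ put $n_B=|B|$ and
$H_B=\spn\{e_i:i\in B\}$, and let $I_B$ be the projection onto $H_B$. The
\emph{pattern} of a word is the sequence of parts containing its letters. A
\emph{pattern function} is a function on $S_N$ that depends only on the pattern.
Equivalently, it is invariant under $S_\cB=\prod_BS_B$. For a vector $\xi$, we
write $\xi_\pi$ for its component on the words of pattern $\pi$.

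\begin{defi}
A skew matrix $c$ is a \emph{Levi matrix} for $\cB$ if $|c_{ij}|=1$ for $i,j$ in
different parts, and if each part $B$ has a linear order $\prec$ and a number
$q_B\in(0,1]$ with $|c_{ij}|=q_B$ for all $i\prec j$ in $B$. It is
\emph{balanced} if $\chi_i(c)/|\chi_i(c)|$ is constant on each part.
\end{defi}

We put $q_B=1$ if $n_B=1$, and we use the usual order on $B$ whenever $q_B=1$. Let
$F_c$ be the projection of $H\otimes H$ onto the span of the vectors
$e_{ij}+c_{ij}e_{ji}$, $i\ne j$. For Levi matrices with $|c'|=|c|$, a
\emph{$(c',c)$-matrix} is a unitary $N\times N$ matrix $x$ over a unital
$*$-algebra that commutes with every $I_B$ and satisfies
$$F_{c'}\,x^{\otimes2}=x^{\otimes2}F_c .$$
The ranges of $F_c$ on all pairs of adjacent legs of $H^{\otimes N}$ intersect in
$\C D^c$, and $\|D^c\|=\|D^{c'}\|$. Hence there is a unitary element $\det x$ with
$x^{\otimes N}D^c=D^{c'}\otimes\det x$. Since $x^{\otimes N}$ preserves patterns,
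\begin{equation}\label{eq_det}
x^{\otimes N}(\psi D^c)=\psi D^{c'}\otimes\det x
\qquad\text{for every pattern function }\psi .
\end{equation}
For a twisting function $\phi=\kappa D^\theta$, let $\B(c,\phi)$ be the universal
C$^*$-algebra generated by a $(c\theta,c)$-matrix $x$ with $\det x=\kappa$. We
put $\LL_c=(\B(c,1),x)$. For balanced $c$ this is the subgroup $\det=1$ of a
cocycle twist of $\prod_BU_{q_B}(n_B)$; see Proposition \ref{prop_levi}.

\begin{thm}[Structure Theorem]\label{thm_struct}
Let $E$ be an array, $\cB$ its partition into blocks and $\phi_g=E^g/E$.
\begin{enumerate}
\item[(a)] There is a balanced Levi matrix $c$ for $\cB$ such that $E/D^c$ is a
pattern function. Fix any such $c$.
\item[(b)] $W(E)=S_\cB\rtimes\Gamma$, where $\Gamma$ is the group of symmetries of
$E$ that map each block increasingly onto a block.
\item[(c)] There is an isomorphism
$$\A\cong\bigoplus_{\gamma\in\Gamma}\B(c,\phi_\gamma)$$
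under which the $\gamma$-component of $u_{\gamma(i)j}$ is $x_{ij}$. All summands
are non-zero, and their units span a central Hopf subalgebra isomorphic to
$C(\Gamma)$. Thus $\G_E$ is an extension of $\Gamma$ by $\LL_c$.
\item[(d)] The vectors fixed by $u^{\otimes N}$ are the products $\psi E$ with
$\psi$ a $W(E)$-invariant function.
\end{enumerate}
\end{thm}

\section{Morphisms of PW-quantum groups}\label{sec_morphisms}

In Sections \ref{sec_morphisms}--\ref{sec_comm} we fix an array $E$ and write
$\G_E=(\A,u)$.

\subsection{Weights and the conjugate corepresentation}
Let $T$ be the group of diagonal matrices in $SU(N)$. Its elements satisfy
\eqref{TD}, so they are characters of $\A$. Every corepresentation therefore
splits into weight spaces, which morphisms preserve. The weights $\epsilon_i$ of
the vectors $e_i$ satisfy only the relation $\sum\epsilon_i=0$. So each weight
space of $H^{\otimes m}$ is spanned by the rearrangements of one word.

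An invariant subspace is \emph{neutral} if all its vectors have weight zero. An
invariant subspace of $H^{\otimes m}$ is \emph{square-free} if it lies in the span
of the words without repeated letters. Neutral subspaces of $H^{\otimes N}$ are
square-free.

Let $r,s$ be words of total length $N$. Multiply the entry $r's$ of \eqref{TD} on
the left by $(u_{r'r})^*$ and sum over $r'$. This gives
\begin{equation}\label{eq_laplace}
\sum_tE(rt)\,u_{st}=\sum_{r'}E(r's)\,(u_{r'r})^* .
\end{equation}
Put $M_i=\sum_t|E(it)|^2$ and $\bar e_i=M_i^{-1/2}\sum_tE(it)e_t$. By
\eqref{eq_laplace} these orthonormal vectors span an invariant subspace
$\bar H\subset H^{\otimes(N-1)}$. It carries the unitary corepresentation
$\bar u_{ij}=\sqrt{M_i/M_j}\,u_{ij}^*$. For $B\subset[N]$ set
$$R_B=\sum_{i\in B}M_i^{1/2}e_i\otimes\bar e_i,\qquad
\bar R_B=\sum_{i\in B}M_i^{-1/2}\bar e_i\otimes e_i .$$
Direct substitution gives
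\begin{equation}\label{eq_R}
\begin{aligned}
(u\otimes\bar u)R_B&=\sum_{k,l}M_l^{1/2}\,e_k\otimes\bar e_l\otimes(uI_Bu^*)_{kl},\\
(\bar u\otimes u)\bar R_B&=\sum_{k,l}M_l^{-1/2}\,\bar e_k\otimes e_l\otimes
(\bar uI_B\bar u^*)_{kl}.
\end{aligned}
\end{equation}
In particular $R=R_{[N]}$ and $\bar R=\bar R_{[N]}$ are fixed vectors. They solve
the conjugate equations for $u$ and $\bar u$.

\subsection{The symmetric square}
Let $V\subset H\otimes H$ be the smallest invariant subspace containing all the
vectors $e_{ii}$, and let $P\in\End(u^{\otimes2})$ be the projection onto $V$.

\begin{lemma}\label{lem_V}
A morphism $K_1\otimes V\otimes K_2\to K_3$ that vanishes on
$K_1\otimes e_{ii}\otimes K_2$ for all $i$ is zero. Consequently, $P$ commutes
with $\End(u^{\otimes2})$, and $P$ acting on two adjacent legs annihilates every
square-free subspace.
\end{lemma}

\begin{proof}
Frobenius reciprocity turns the morphism into a morphism
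$V\to\bar K_1\otimes K_3\otimes\bar K_2$. The kernel of the latter is invariant
and contains every $e_{ii}$, so it is $V$. Apply this to $(I-P)X|_V$ for
$X\in\End(u^{\otimes2})$ and for $X^*$, and to the projection onto a square-free
subspace.
\end{proof}

For $X\in\End(u^{\otimes2})$ put
$$a_{ij}(X)=\langle e_{ij},Xe_{ij}\rangle,\qquad
b_{ij}(X)=\langle e_{ij},Xe_{ji}\rangle,\qquad
b(X)=\max_{i\neq j}|b_{ij}(X)|,$$
and write $a_{ij},b_{ij}$ when $X=P$. Call distinct indices $i,j$ \emph{adjacent}
if $P$ is non-zero on $H_{ij}=\spn\{e_{ij},e_{ji}\}$. The line $\C E$ is
square-free, so $P$ annihilates $E(rijs)e_{ij}+E(rjis)e_{ji}$. Hence for adjacent
$i,j$ the ratio
\begin{equation}\label{eq_c}
c_{ij}=E(rjis)/E(rijs)
\end{equation}
does not depend on $r$ and $s$, and $P|_{H_{ij}}$ has rank one, with kernel
spanned by $w_{ij}=e_{ij}+c_{ij}e_{ji}$. In this case
\begin{equation}\label{eq_ab}
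a_{ij}=\frac{|c_{ij}|^2}{1+|c_{ij}|^2}=1-a_{ji},\qquad
0<|b_{ij}|^2=a_{ij}a_{ji}\leq\frac14 .
\end{equation}
The connected components of the adjacency graph will be called \emph{cells}. In
Section \ref{sec_class} we show that they are the blocks of $E$.

\subsection{Rotation}
The \emph{rotation} of an operator $X$ on $H\otimes H$ is
$$\tilde X=(\bar R^*\otimes I\otimes I)(I\otimes X\otimes I)(I\otimes I\otimes R)
:\bar H\otimes H\to H\otimes\bar H .$$
Rotation is a linear bijection, and $X$ is a morphism if and only if $\tilde X$
is one. For a morphism $X$ and $i\neq j$,
\begin{equation}\label{eq_rot}
\tilde X(\bar e_i\otimes e_j)=b_{ij}(X)\,e_j\otimes\bar e_i,\qquad
\tilde X(\bar e_i\otimes e_i)=\sum_l\sqrt{M_l/M_i}\;a_{il}(X)\,e_l\otimes\bar e_l .
\end{equation}
The vectors $\bar e_i\otimes e_j$, $i\neq j$, span all the non-zero weight spaces.
Therefore
\begin{equation}\label{eq_spec}
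\text{the spectral subspaces of $\tilde X^*\tilde X$ and $\tilde X\tilde X^*$ for
$(b(X)^2,\infty)$ are neutral.}
\end{equation}

\begin{prop}\label{prop_cells}
Any two distinct elements of a cell are adjacent. The spaces
$$Y=\spn\{\bar R_B:B\text{ a cell}\},\qquad Y'=\spn\{R_B:B\text{ a cell}\}$$
are the largest neutral subspaces of $\bar H\otimes H$ and $H\otimes\bar H$.
Moreover, $\tilde P\bar R_B=\lambda_BR_B$ with $\lambda_B>0$.
\end{prop}

\begin{proof}
Let $K\subset\bar H\otimes H$ be neutral, and write $y\in K$ as
$\sum y_iM_i^{-1/2}\bar e_i\otimes e_i$. The morphism
$R^*\otimes I:H\otimes K\to H$ sends $e_j\otimes y$ to $y_je_j$. Hence
$$\xi\otimes y\longmapsto(I-P)\bigl(I\otimes\diag(y_1,\dots,y_N)\bigr)\xi$$
is a morphism on $V\otimes K$. It vanishes for $\xi=e_{ii}$, so it is zero by
Lemma \ref{lem_V}. For adjacent $i,j$, the line $V\cap H_{ij}$ is spanned by a
vector with two non-zero coordinates, and we get $y_i=y_j$. Thus $K\subset Y$. The
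same argument on the left leg shows that every neutral subspace of
$H\otimes\bar H$ lies in $Y'$.

On the weight zero space, $\tilde P$ has the matrix $[\sqrt{M_l/M_i}\,a_{il}]$. It
is a direct sum of matrices $\Lambda_B$ indexed by the cells, with non-negative
entries and with ones on the diagonal. Since $b(P)\leq\frac12$, \eqref{eq_spec}
and the first paragraph show that $\Lambda_B$ has at most one singular value
greater than $\frac12$, and that its singular vectors can only be $\bar R_B$ and
$R_B$. There is such a value, because $\|\Lambda_B\|\geq1$. Hence $Y$ and $Y'$ are
the spectral subspaces of $\tilde P^*\tilde P$ and $\tilde P\tilde P^*$ for
$(\frac14,\infty)$. So they are invariant, and $\tilde P\bar R_B=\lambda_BR_B$
with $\lambda_B>0$.

Finally, two non-adjacent elements of $B$ would give a $2\times2$ identity
submatrix of $\Lambda_B$. Its second singular value would then be at least $1$,
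which is impossible.
\end{proof}

\section{Decomposition of the algebra}\label{sec_decomp}

In this section and the next, $B,B',C$ denote cells, and patterns refer to the
partition into cells. Put $u^{CB}=I_CuI_B$. We first construct a quantum
permutation of the cells in the sense of Wang \cite{Wang}, and then show that it
is classical.

\begin{prop}\label{prop_central}
There are central projections $z_{CB}\in\A$ with
$$uI_Bu^*=\sum_CI_C\otimes z_{CB},\qquad\sum_Bz_{CB}=1=\sum_Cz_{CB}.$$
The matrix $z=[z_{CB}]$ is a corepresentation. If $z_{CB}\neq0$, then $n_B=n_C$
and $u^{CB}$ is a unitary matrix over $z_{CB}\A$.
\end{prop}

\begin{proof}
{\bf Step 1.} Let $z$ and $z'$ be the matrices of the corepresentations on $Y'$
and $Y$ in the bases $(R_B)$ and $(\bar R_B)$. By \eqref{eq_R},
$$uI_Bu^*=\sum_CI_C\otimes z_{CB},\qquad
\bar uI_B\bar u^*=\sum_CI_C\otimes z'_{CB}.$$
So the entries of $z$ and $z'$ are projections, and each row sums to $1$. Since
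$\tilde P$ is a morphism, $\lambda_Cz'_{CB}=\lambda_Bz_{CB}$. Proportional
non-zero projections are equal, so $z'=z$. Multiplying the two displayed
identities on the right by $u$ and $\bar u$, we obtain for $k\in C$
\begin{equation}\label{eq_support}
z_{CB}u_{kj}=u_{kj}z_{CB}=
\begin{cases}u_{kj}&\text{if }j\in B,\\0&\text{if }j\notin B.\end{cases}
\end{equation}
The matrix $[z_{CB}\|R_C\|/\|R_B\|]$ is unitary, and the projections in a row are
mutually orthogonal. Hence $\|R_C\|=\|R_B\|$ whenever $z_{CB}\neq0$. So $z$ is
unitary and its columns also sum to $1$. By \eqref{eq_support} and the unitarity
of $u$, the matrix $u^{CB}$ is unitary over the corner $z_{CB}\A z_{CB}$.

\medskip\noindent{\bf Step 2.}
Let $z_{CB}\neq0$. The matrix $(u^{CB})^{\otimes2}$ intertwines the restrictions
of $P$ to $H_B^{\otimes2}$ and $H_C^{\otimes2}$. Consider the common kernel in
$H_B^{\otimes m}$ of the operators $P$ on adjacent legs. It consists of the
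vectors $\xi$ supported on words without repetitions and satisfying
$\xi(rjis)=c_{ij}\xi(rijs)$. So it is non-zero exactly when $m\leq n_B$. For
$m=n_B$ it is spanned by a unit vector $D_B$, which is non-zero on every ordering
of $B$. It follows that $n_B=n_C=:n$ and
$$(u^{CB})^{\otimes n}D_B=D_C\otimes d_{CB},$$
where $d_{CB}$ is a unitary element of $z_{CB}\A z_{CB}$.

\medskip\noindent{\bf Step 3.}
We claim that $z_{CB}u_{kj}z_{CB'}=0$ for all $k,j$ and all $B\neq B'$. We may
assume that both projections are non-zero. If $j\in B\cup B'$, the claim follows
from \eqref{eq_support} and the orthogonality of the projections in a row or a
column of $z$.

Let $j\notin B\cup B'$. Choose a word $r$ listing the complement of
$B\cup B'\cup\{j\}$ and an ordering $s'$ of $C$, and put $s=s'ks'$. The word $s$
has a repeated letter, so \eqref{eq_laplace} gives $\sum_tE(rt)u_{st}=0$. Multiply
by $z_{CB}$ on the left and by $z_{CB'}$ on the right. By \eqref{eq_support}, only
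the words $t=t'jt''$ survive, where $t'$ and $t''$ are orderings of $B$ and $B'$.
By \eqref{eq_c}, $E(rt'jt'')$ is a fixed non-zero multiple of
$D_B(t')D_{B'}(t'')$. Hence
$$D_C(s')^2\;d_{CB}\,u_{kj}\,d_{CB'}=0 .$$
Multiplying by $d_{CB}^*$ on the left and by $d_{CB'}^*$ on the right proves the
claim.

Summation over $B'\neq B$ gives $z_{CB}u_{kj}(1-z_{CB})=0$, and in the same way
$(1-z_{CB})u_{kj}z_{CB}=0$. So $z_{CB}$ is central.
\end{proof}

The commuting entries of $z$ generate a Hopf subalgebra $C(\Gamma_0)$, where
$\Gamma_0$ is a group of permutations of the cells. Its minimal projections are
$z_\gamma=\prod_Bz_{\gamma B,B}$, $\gamma\in\Gamma_0$, and
$\A=\bigoplus_\gamma z_\gamma\A$. For the identity element $e$, the summand
$z_e\A$ is the quotient of $\A$ in which $u$ commutes with all $I_B$. It defines a
quantum subgroup $\G_0$ that contains $T$.

\begin{lemma}\label{lem_fixed}
Let $v$ be a corepresentation of $\G_E$. Every $\G_0$-fixed vector lies in a
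subcorepresentation with coefficients in $C(\Gamma_0)$, and hence in a neutral
subspace.
\end{lemma}

\begin{proof}
Let $v(\xi\otimes z_e)=\xi\otimes z_e$, and let $h$ be the Haar state. Then
$(\mathrm{id}\otimes h)(v(1\otimes z_e))\,\xi=|\Gamma_0|^{-1}\xi$. By the
orthogonality relations, the operator on the left vanishes on each irreducible
component of $v$ whose coefficients do not lie in $C(\Gamma_0)$. This proves the
first assertion. The second holds because every element of $T$ restricts to the
counit of $C(\Gamma_0)$.
\end{proof}

\section{Commutation relations for generators}\label{sec_comm}

\subsection{Relations inside a cell}
By Proposition \ref{prop_central}, $\Pi=\sum_BI_B\otimes I_B$ is a morphism. Put
$F=\Pi-P$. This is the projection onto the span of the vectors $w_{ij}$ with
$i\neq j$ in a common cell.

\begin{lemma}\label{lem_end}
On each space $H_B\otimes H_B$, every $X\in\End(u^{\otimes2})$ is a linear
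combination of $P$ and $F$.
\end{lemma}

\begin{proof}
Since $X$ commutes with $P$ and $\Pi$, it suffices to treat the algebras
$\mathcal P=P\End(u^{\otimes2})P$ and $\mathcal F=F\End(u^{\otimes2})F$. All
weights in the ranges of $P$ and $F$ are simple. So both algebras are commutative
and act by scalars on the weight spaces of these ranges.

Let $X\in\mathcal P$. By Lemma \ref{lem_V}, $X\mapsto(a_{ii}(X))_i$ is an injective
$*$-homomorphism, so $\|X\|=\max_i|a_{ii}(X)|$. By \eqref{eq_ab},
$b(X)\leq\frac12\|X\|$. Morphisms map neutral subspaces to neutral subspaces, so
$\tilde XY\subset Y'$ and $\tilde X^*Y'\subset Y$. Let $I_Y$ be the projection onto
$Y$. As $Y$ is the largest neutral subspace, \eqref{eq_spec} gives
$$\|\tilde X-\tilde XI_Y\|\leq b(X).$$
The vector $\tilde X\bar R_B\in Y'$ is supported on $B$, so
$\tilde XI_Y=\sum_B\mu_BR_B\bar R_B^*$ for some scalars $\mu_B$. This is the
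rotation of $X_0=\sum_B\mu_BI_B\otimes I_B$, which is therefore a morphism. The
diagonal entries in \eqref{eq_rot} now give $|a_{ii}(X)-\mu_B|\leq b(X)$ for
$i\in B$. Hence
$$\|X-X_0P\|\leq\tfrac12\|X\| .$$
Let $\mathcal Z\subset\mathcal P$ be the subspace of elements that are multiples
of $P$ on each $H_B\otimes H_B$. Applying the estimate to $X-Z$ for all
$Z\in\mathcal Z$, we get
$\mathrm{dist}(X,\mathcal Z)\leq\frac12\mathrm{dist}(X,\mathcal Z)$. So
$X\in\mathcal Z$.

Now let $F'\in\mathcal F$ be a projection, and put $F''=F-F'$. Each $w_{ij}$ lies
in the range of $F'$ or of $F''$. Consider the morphism
$S=F'_{23}P_{12}F''_{23}$ on $H^{\otimes3}$, where subscripts indicate legs. On
the weight space of a word with a repeated letter, $F_{23}$ has rank at most one,
so $S$ vanishes there. Thus $(\ker S)^\perp$ is square-free. It lies in the range
of $F''_{23}$, and $P_{12}$ annihilates it by Lemma \ref{lem_V}. Hence $S=0$. But
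if $i,j,k$ are distinct elements of a cell with $F'w_{ij}=w_{ij}$ and
$F''w_{jk}=w_{jk}$, then
$$\langle e_k\otimes w_{ij},S(e_i\otimes w_{jk})\rangle=c_{jk}b_{ki}\neq0 .$$
So pairs with a common index lie in the same range, and $F'$ equals $0$ or $F$ on
each $H_B\otimes H_B$. The projections span $\mathcal F$, so the proof is
complete.
\end{proof}

\begin{prop}\label{prop_hecke}
Each cell $B$ has a linear order $\prec$ and a number $q_B\in(0,1]$ such that
$|c_{ij}|=q_B$ for $i\prec j$. Moreover, $q_{\gamma B}=q_B$ for
$\gamma\in\Gamma_0$.
\end{prop}

\begin{proof}
Let $X$ be the morphism with $\tilde X=\tilde P\tilde P^*\tilde P$. By
\eqref{eq_rot}, $b_{ij}(X)=|b_{ij}|^2b_{ij}$. Let $n_B\geq2$, and write
$X=\mu_BP+\nu_BF$ on $H_B\otimes H_B$ by Lemma \ref{lem_end}. Then
$$|b_{ij}|^2=\mu_B-\nu_B=:\beta_B\qquad\text{for all }i\neq j\text{ in }B.$$
The unitary $(u^{\gamma B,B})^{\otimes2}$ intertwines the restrictions of $X$, $P$
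and $F$, so $\beta_{\gamma B}=\beta_B$. Put $\beta_B=\frac14$ if $n_B=1$. Then
$\beta=\sum_B\beta_BI_B$ belongs to $\End(u)$. Define $q_B\in(0,1]$ by
$\beta_B=q_B^2/(1+q_B^2)^2$. By \eqref{eq_ab}, $|c_{ij}|=q_B^{\pm1}$. It remains to
show that, if $\beta_B<\frac14$, the relation $|c_{ij}|<1$ has no cycle of length
three; it is then a linear order.

The positive morphism $S=F_{23}P_{12}F_{23}$ is supported on
$\bigoplus_BH_B^{\otimes3}$. On the weight space of $iij$, with $i\neq j$ in $B$,
the range of $F_{23}$ is spanned by $e_i\otimes w_{ij}$. The eigenvalue of $S$ on
this vector is $a_{ji}+a_{ij}^2=1-\beta_B$. So the self-adjoint morphism
$$S'=S\,(S-I+\beta\otimes I\otimes I)$$
vanishes on all words with a repeated letter. Its range is square-free and lies
in the range of $F_{23}$, so $S$ annihilates it. Hence $(S')^2=0$ and $S'=0$.

Consider the weight space of three distinct letters $i,j,k\in B$. There $F_{23}$
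has rank three, and the common kernel of $P_{12}$ and $P_{23}$ has dimension one.
So $S$ has rank two. Since $S'=0$, its trace is $2(1-\beta_B)$. On the other hand,
this trace is
$$\operatorname{Tr}(P_{12}F_{23})=\sum_{lmn}a_{lm}(1-a_{mn}),$$
summed over the six orderings of $i,j,k$. If $a_{ij}=a_{jk}=a_{ki}$, every term
equals $\beta_B$. Then $6\beta_B=2(1-\beta_B)$, that is, $\beta_B=\frac14$.
\end{proof}

From now on we regard $\gamma\in\Gamma_0$ as the permutation of $[N]$ that maps each
cell $B$ increasingly onto $\gamma B$. Put $x^\gamma_{ij}=z_\gamma u_{\gamma(i)j}$.
The matrix $x^\gamma$ is unitary over $z_\gamma\A$, commutes with every $I_B$, and
satisfies
\begin{equation}\label{eq_gamma}
(x^\gamma)^{\otimes N}E=E^\gamma .
\end{equation}

\subsection{Relations between cells}\label{ssec_between}
We use the following observation. Let $x$ be unitary, with
$x^{\otimes N}\xi=\xi'$ and $x^{\otimes N}\eta=\eta'$. Let $I_m$ be the identity of
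$H^{\otimes m}$. Then
\begin{equation}\label{eq_Q}
(\xi'^*\otimes I_m)(I_m\otimes\eta')\;x^{\otimes m}
=x^{\otimes m}\,(\xi^*\otimes I_m)(I_m\otimes\eta).
\end{equation}

\begin{prop}\label{prop_cross}
The numbers \eqref{eq_c} extend to a Levi matrix $c$ for the partition into cells
with the following property. For each $\gamma\in\Gamma_0$ there is a skew matrix
$\theta^\gamma$ with entries in $\T$, and with $\theta^e=1$, such that $x^\gamma$ is
a $(c\theta^\gamma,c)$-matrix.
\end{prop}

\begin{proof}
Write $x=x^\gamma$. For $i,j$ in one cell put $c'_{ij}=c_{\gamma(i)\gamma(j)}$. Then
$|c'_{ij}|=|c_{ij}|$ by Proposition \ref{prop_hecke}. The relation
$F_{c'}x^{\otimes2}=x^{\otimes2}F_c$ holds on $H_B\otimes H_B$ because $F$ is a
morphism.

For each pair of distinct cells choose an order $B,C$. Let $\pi$ be the pattern
consisting of $n_B-1$ copies of $B$, then $n_C-1$ copies of $C$, and then the other
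cells, each in a single run. For $i\in B$ and $j\in C$, the operator
$Q=(E_{BC\pi}^*\otimes I_2)(I_2\otimes E_{\pi CB})$ acts by
$$Qe_{ij}=\Bigl(\sum_t\overline{E(ijt)}\,E(tji)\Bigr)e_{ji},$$
where $t$ runs over the orderings of $[N]\setminus\{i,j\}$ of pattern $\pi$. These
words are obtained from one another by exchanging neighbouring letters of the same
cell. By \eqref{eq_c}, the ratio $E(tji)/E(ijt)$ is thus independent of $t$, and
the sum is non-zero. Define $c_{ij}$ to be its phase, and put $c_{ji}=\bar c_{ij}$.
The polar part of $Q$ is the unitary
$$U:H_B\otimes H_C\to H_C\otimes H_B,\qquad Ue_{ij}=c_{ij}e_{ji}.$$
Define $Q'$, $c'_{ij}$ and $U'$ in the same way from the array $E^\gamma$.

The identity \eqref{eq_gamma} holds for each pattern separately, so \eqref{eq_Q}
gives $Q'x^{\otimes2}=x^{\otimes2}Q$. As $x^{\otimes2}$ is unitary, it also
intertwines the polar parts $U$, $U'$ and their adjoints. On
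$(H_B\otimes H_C)\oplus(H_C\otimes H_B)$ we have $F_c=\frac12(I+U+U^*)$, and
similarly for $c'$. So $x$ is a $(c',c)$-matrix, and we take $\theta^\gamma=c'/c$.
\end{proof}

\begin{prop}\label{prop_factor}
With $c$ and $\theta^\gamma$ as above, the following hold.
\begin{enumerate}
\item The $\G_0$-fixed vectors in $H^{\otimes N}$ are the vectors $\psi D^c$ with
$\psi$ a pattern function. In particular, $E$ has this form.
\item The matrix $c$ is balanced.
\item For $\gamma\in\Gamma_0$, the element $\det x^\gamma$ is a scalar
$\kappa_\gamma$, and $E^\gamma/E=\kappa_\gamma D^{\theta^\gamma}$ is a twisting
function.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\pi$ be a pattern in which every cell forms a single run. By \eqref{eq_c},
$E_\pi$ is a non-zero multiple of $D^c_\pi$. Hence $\det x^e=1$, and by
\eqref{eq_det} every $\psi D^c$ is $\G_0$-fixed.

Conversely, let $\xi$ be $\G_0$-fixed. It has weight zero, and each component
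$\xi_{\pi'}$ is also $\G_0$-fixed. The unitaries $U$ and $U^*$ of the previous proof
are morphisms of $\G_0$. Applying them on adjacent legs, we obtain a unitary that
turns the pattern $\pi'$ into $\pi$ and sends $D^c_{\pi'}$ to $D^c_\pi$. It sends
$\xi_{\pi'}$ to a $\G_0$-fixed vector of pattern $\pi$. By Lemmas \ref{lem_fixed}
and \ref{lem_V}, this vector is annihilated by $P$ on all adjacent legs. It is
therefore a multiple of $D^c_\pi$, and so $\xi_{\pi'}\in\C D^c_{\pi'}$.

(2) The operator $J_c=((D^c)^*\otimes I)(I\otimes D^c)$ on $H$ is diagonal:
$$J_ce_i=\chi_i(c)\Bigl(\sum_t|D^c(it)|^2\Bigr)e_i .$$
It commutes with $x^e$ by \eqref{eq_Q}, so $(J_c\otimes I)R$ is $\G_0$-fixed. By
Lemma \ref{lem_fixed} and Proposition \ref{prop_cells} this vector lies in $Y'$.
Thus $J_c$ is a scalar on each $H_B$, and $c$ is balanced.

(3) Write $E=\psi D^c$ and $\theta=\theta^\gamma$. By \eqref{eq_det} and
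\eqref{eq_gamma}, $E^\gamma\otimes z_\gamma=\psi D^{c\theta}\otimes\det x^\gamma$. So
$\det x^\gamma$ is a scalar $\kappa_\gamma\in\T$, and
$E^\gamma/E=\kappa_\gamma D^\theta$. By \eqref{eq_Q},
$J_{c\theta}x^\gamma=x^\gamma J_c$. But $J_c$ commutes with $x^\gamma$, so
$J_{c\theta}=J_c$. Since $|c\theta|=|c|$, this says that $\chi_i(\theta)=1$ for all
$i$.
\end{proof}

\section{The quantum groups $\LL_c$}\label{sec_levi}

We now check that the relations found above do not collapse. We recall from
\cite[Chapters 9 and 11]{KS} that $\Pol(U_q(n))$ is the algebra of quantum
$n\times n$ matrices with the central quantum determinant inverted, equipped with
the involution that makes the fundamental matrix unitary. It has no zero divisors.
Its irreducible corepresentations have the same weights, with multiplicities, as
the irreducible representations of $U(n)$. The twisting below is that of
\cite{Res,AST}.

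\begin{prop}\label{prop_levi}
Let $c$ be a balanced Levi matrix for a partition $\cB$. Then $\LL_c$ is the
quantum subgroup $\det=1$ of a $2$-cocycle twist of $L=\prod_BU_{q_B}(n_B)$. Its
irreducible corepresentations correspond to the irreducible representations of
$S(\prod_BU(n_B))$ and have the same weights, with multiplicities. If $i,j$ lie in
one part, then $x_{ii}x_{ij}\neq0$.
\end{prop}

\begin{proof}
Let $\mathcal O(c)$ be the universal $*$-algebra generated by a $(c,c)$-matrix. Put
$c^0_{ij}=-|c_{ij}|$ for $i\neq j$, and $\omega=c/c^0$. Commutation with $F_{c^0}$
expresses the quantum matrix relations inside each part, together with
commutativity between different parts. The determinants of the parts are then
unitary, so $\mathcal O(c^0)=\Pol(L)$. Let $v$ be its fundamental matrix.

Take the generating unitaries of two noncommutative tori, with
$y_jy_i=\omega_{ij}y_iy_j$ and $y'_iy'_j=\omega_{ij}y'_jy'_i$. The matrix
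$\diag(y'_ky'_l)$ sends $e_{kl}+c_{kl}e_{lk}$ to
$(e_{kl}+c^0_{kl}e_{lk})\otimes y'_ky'_l$. The matrix $\diag(y_ky_l)$ sends
$e_{kl}+c^0_{kl}e_{lk}$ to $(e_{kl}+c_{kl}e_{lk})\otimes y_ky_l$. Therefore
$$x_{ij}=y_i\otimes v_{ij}\otimes y'_j$$
is a $(c,c)$-matrix, with $\det x=y_1\cdots y_N\otimes\det v\otimes y'_1\cdots y'_N$.
The same construction with $\bar\omega$ leads back from $c$ to $c^0$. Both algebras
are $\Z^N\times\Z^N$-graded by row and column indices. So these constructions
identify $\mathcal O(c)$ with the $2$-cocycle twist of $\Pol(L)$ by $\omega$: the
graded coalgebra is unchanged, and products of homogeneous elements are multiplied
by phases. Moreover,
$$(\det x)\,x_{ij}=\chi_i(\omega)\chi_j(\omega)^{-1}\,x_{ij}\,\det x ,$$
so $\det x$ is central, because $c$ is balanced.

Grade $\mathcal O(c)$ by $\deg x_{ij}=1$ and $\deg x_{ij}^*=-1$. The homogeneous
components are subcoalgebras, and $\det x$ is a central group-like unitary of
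degree $N$. Hence $\mathcal O(c)/(\det x-1)$ is a Hopf $*$-algebra, and as a
coalgebra it is the sum of the components of degrees $0,\dots,N-1$. A Hopf
$*$-algebra generated by the coefficients of a unitary corepresentation embeds in
its universal C$^*$-algebra \cite{DK}, which here is $\B(c,1)$. The irreducible
representations of $\prod_BU(n_B)$ of degrees $0,\dots,N-1$ restrict to a complete
list of those of $S(\prod_BU(n_B))$. This proves the statement about weights.
Finally, $x_{ii}x_{ij}$ is a non-zero homogeneous element of $\mathcal O(c)$, so it
is non-zero in the quotient.
\end{proof}

\begin{lemma}\label{lem_monomial}
If $g$ is a symmetry of $E$, then $\A$ has a non-zero representation of the form
$u_{ij}\mapsto\delta_{i,g(j)}\,y_j$ with unitaries $y_j$.
\end{lemma}

\begin{proof}
Let $E^g/E=\kappa D^\theta$, and take an irreducible family of unitaries with
$y_jy_i=\theta_{ij}y_iy_j$. As $\chi_i(\theta)=1$, the product $y_1\cdots y_N$ is
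central, hence a scalar. After rescaling $y_1$ it equals $\kappa$. Then
$y_{\sigma_1}\cdots y_{\sigma_N}E(\sigma)=E(g\sigma)$ for all $\sigma$, which is
\eqref{TD}.
\end{proof}

\section{Classification result}\label{sec_class}

\subsection{Proof of the Structure Theorem}
{\bf Step 1: the cells are the blocks.} Let $c$ be any balanced Levi matrix, let
$\psi$ be a nowhere-zero pattern function, and let $i\prec j$ be consecutive in one
part. For the array $\psi D^c$ and $g=(ij)$ we have
\begin{equation}\label{eq_consecutive}
\phi_g(risjt)=c_{ij}\prod_{k\in s}\tau_k,\qquad\tau_k=c_{ik}/c_{jk}\in\T .
\end{equation}
The product of all $\tau_k$ is $\chi_i(c)/(\chi_j(c)c_{ij}^2)$. It has modulus one,
and $\chi_i(c)/\chi_j(c)>0$, so it equals $\bar c_{ij}/c_{ij}$. Thus $g$ is a link.
By Proposition \ref{prop_factor}, the links of $E$ therefore generate all
permutations of each cell.

Conversely, let $(ij)$ be a link of $E$ with parameters $a,\tau_k$. Consider the
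partition whose only non-trivial part is $\{i,j\}$. Let $c'$ be the skew matrix
with $c'_{ij}=a$ and $c'_{ik}=\tau_k$, and with $c'_{kl}=1$ for $k,l\neq i$. It is a
Levi matrix, and it is balanced because $\chi_i(c')=\bar a$ and $\chi_j(c')=1/a$. By
\eqref{eq_link} and \eqref{eq_consecutive}, $E/D^{c'}$ is a pattern function. So, by
\eqref{eq_det}, the fundamental matrix of $\LL_{c'}$ satisfies \eqref{TD}.
Proposition \ref{prop_levi} now gives $u_{ii}u_{ij}\neq0$. This entry of
$u^{\otimes2}$ would vanish if $e_{ij}$ were orthogonal to $V$. Hence $i$ and $j$
are adjacent. The cells are thus the blocks, and (a) follows from Proposition
\ref{prop_factor}.

\medskip\noindent{\bf Step 2: the group $W(E)$.}
Every $\gamma\in\Gamma_0$ is a symmetry, by Proposition \ref{prop_factor}. Let $g$
be any symmetry. In the representation of Lemma \ref{lem_monomial} we have
$uI_Bu^*=I_{gB}$. By Proposition \ref{prop_central}, $g$ permutes the blocks, and
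the induced permutation belongs to $\Gamma_0$. Hence $\Gamma=\Gamma_0$ and
$W(E)=S_\cB\rtimes\Gamma$, which is (b).

\medskip\noindent{\bf Step 3: the summands.}
First take $c$ as in Proposition \ref{prop_cross}. By Proposition
\ref{prop_factor}, $x\mapsto x^\gamma$ defines a homomorphism
$\B(c,\phi_\gamma)\to z_\gamma\A$. Conversely, by \eqref{eq_det} the generating
matrix of $\B(c,\phi_\gamma)$ satisfies $x^{\otimes N}E=\phi_\gamma E=E^\gamma$. So
$u_{\gamma(i)j}\mapsto x_{ij}$ defines a homomorphism $\A\to\B(c,\phi_\gamma)$. It
sends $z_\gamma$ to $1$, and it gives the inverse map.

If $c'$ is another matrix as in (a), then $D^{c'/c}$ is a pattern function. So
$c'/c$ equals $1$ inside the blocks and is constant on each product of two blocks.
Replacing $c$ by $c'$ multiplies both sides of the relations
$U'x^{\otimes2}=x^{\otimes2}U$ by the same scalar. It also multiplies $D^c$ and
$D^{c\theta}$ by the same pattern function. The defining relations of
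$\B(c,\phi_\gamma)$ are thus unchanged, and (c) holds for every choice of $c$.

\medskip\noindent{\bf Step 4: fixed vectors.}
A vector $\xi$ is fixed by $u^{\otimes N}$ if and only if
$(x^\gamma)^{\otimes N}\xi=\xi^\gamma$ for all $\gamma\in\Gamma$. For $\gamma=e$ this
says that $\xi=\psi E$ with $\psi$ a pattern function, by Proposition
\ref{prop_factor}. Then $(x^\gamma)^{\otimes N}\xi=\psi E^\gamma$, while
$\xi^\gamma=\psi^\gamma E^\gamma$. This proves (d).\qed

\subsection{Proof of the Classification Theorem}
(1) By universality, $\G_E$ and $\G_{E'}$ are identical exactly when each of the
two fundamental matrices fixes the other array. By Theorem \ref{thm_struct}(d),
this means that $E'/E$ is invariant under both $W(E)$ and $W(E')$. If $E'/E$ is
$W(E)$-invariant, the cocycles of $E$ and $E'$ agree on $W(E)$. Then the symmetries
and links of $E$ are symmetries and links of $E'$, so $W(E)\subset W(E')$.
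Exchanging $E$ and $E'$, we see that identical groups have the same datum.
Conversely, if the data are equal, then $E'/E$ is invariant under $W(E)=W(E')$.

\medskip
(2) We have $\G_{E^h}=(\A,[u_{h(i)h(j)}])$, so relabelling gives a similar group.
For the converse, note that the characters of $\A$ form the compact group
$K_E=\{k\in U(N):k^{\otimes N}E=E\}$. The centralizer of $T$ in $K_E$ consists of
diagonal matrices, so it equals $T$, and $T$ is a maximal torus of $K_E$. For
$k\in K_E$, and also for any diagonal unitary $k$, the map $u\mapsto kuk^*$ is an
automorphism of $\A$.

If $U$ implements a similarity, then $K_{E'}=UK_EU^*$. Maximal tori are conjugate,
so after multiplying $U$ by an element of $K_E$ we may assume that it normalizes
$T$. Then $U$ is monomial, and after removing a diagonal factor it is a permutation
matrix. Thus $\G_{E'}$ is identical with some $\G_{E^h}$, and (1) applies.

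\medskip
(3) Let $(W,\phi)$ be a Weyl datum. Choose a representative $\sigma$ of each coset
$W\sigma$, and put $E_0(g\sigma)=\phi_g(\sigma)$. The cocycle identity gives
$E_0^g/E_0=\phi_g$ for $g\in W$. The same holds for $E=\exp(\ell)E_0$, where $\ell$
is any real $W$-invariant function, and therefore $W\subset W(E)$. We choose $\ell$
so that no $g\notin W$ is a symmetry or a link of $E$.

Let $g\notin W$. If $g$ is a symmetry, then $|E(g\sigma)|=|E(\sigma)|$ for a fixed
$\sigma$. Since $g\sigma\notin W\sigma$, this confines $\ell$ to an affine
hyperplane.

Now let $g=(ij)\notin W$ and $N\geq3$. The $N!/2$ words in which $i$ precedes $j$
do not lie in one coset of $W$. Otherwise $W$ would be the alternating group,
whereas these words have both parities. Choose two of them, $\sigma$ and $\sigma'$,
in different cosets. If $g$ is a link, then $|E^g/E|$ takes the same value at
$\sigma$ and $\sigma'$. This prescribes the value of
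$$\ell(g\sigma)-\ell(\sigma)-\ell(g\sigma')+\ell(\sigma').$$
The expression is negative on the indicator function of $W\sigma$, so $\ell$ is
again confined to an affine hyperplane. Any $\ell$ outside these finitely many
hyperplanes gives $W(E)=W$. In the remaining case, $N=2$ and $W=\{e\}$, take
$E(12)=1$ and $E(21)=2\mathrm i$.\qed

\subsection{Consequences}
The two theorems give an explicit list of parameters.

\begin{cor}\label{cor_list}
The PW-quantum groups of dimension $N$ are exactly the quantum groups
$\bigoplus_{\gamma\in\Gamma}\B(c,\phi_\gamma)$, with $u$ as in Theorem
\ref{thm_struct}(c), where
\begin{enumerate}
\item $c$ is a balanced Levi matrix for a partition $\cB$ of $[N]$;
\item $\Gamma\subset S_N$ is a group that maps parts increasingly onto parts;
\item $\phi$ is a cocycle on $\Gamma$, consisting of twisting functions and having
no links, such that each $\phi_\gamma D^c/(D^c)^\gamma$ is a pattern function.
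\end{enumerate}
\end{cor}

\begin{proof}
The conditions are necessary by Theorem \ref{thm_struct}. Conversely, $\Gamma$ acts
freely on the patterns of permutations. So the cocycle $\phi_\gamma D^c/(D^c)^\gamma$
equals $\psi^\gamma/\psi$ for a nowhere-zero pattern function $\psi$. By
\eqref{eq_consecutive}, the cocycle of $\psi D^c$ restricts to a Weyl datum on
$W=S_\cB\rtimes\Gamma$. Let $E$ be an array with this datum. A transposition in
$W\setminus S_\cB$ exchanges two one-element parts, so it lies in $\Gamma$ and is
not a link. Hence $\cB$ is the partition of $E$ into blocks. Since $E/(\psi D^c)$ is
$W$-invariant, Theorem \ref{thm_struct} applies with the given $c$, $\Gamma$ and
$\phi$.
\end{proof}

\begin{cor}
The quantum group $\G_E$ is of Kac type if and only if $q_B=1$ for all blocks. The
algebra $\A$ is commutative if and only if $\phi_g$ is constant for every
$g\in W(E)$ and equals $-1$ for every transposition $g\in W(E)$.
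\end{cor}

\begin{proof}
The group is of Kac type exactly when $[u_{ij}^*]$ is unitary, that is, when
$\diag(M_i)$ commutes with $u$. If all $q_B=1$, then $|E|$ is $W(E)$-invariant. So
$M_i$ is constant on the orbits of $W(E)$, and $u_{ij}=0$ for $i,j$ in different
orbits. In general, for consecutive $i\prec j$ in $B$ we have $u_{ij}\neq0$, and
$M_j=q_B^2M_i$ by \eqref{eq_consecutive}. This proves the first statement.

Suppose that $\A$ is commutative. Permutations of the legs are then morphisms, so
each function $\sigma\mapsto E(\sigma h)$ is a fixed vector. By Theorem
\ref{thm_struct}(d), $\phi_g(\sigma h)=\phi_g(\sigma)$ for $g\in W(E)$, so $\phi_g$ is
constant. For a transposition $g=(ij)$ the constant is $\pm1$. Thus $g$ is a link,
and $\phi_g=c_{ij}$. The symmetric tensors form an invariant subspace, which
contains $V$. Hence $c_{ij}=-1$.

Conversely, under the stated condition $E/\sgn$ is a pattern function, so we may
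take $c_{ij}=-1$ for all $i\neq j$. Every $\phi_\gamma$ is constant, so each
$(x^\gamma)^{\otimes2}$ commutes with the flip. Hence the $u_{ij}$ commute. By
\eqref{eq_laplace}, their adjoints are polynomials in them.
\end{proof}

\begin{ex}
Let $N\geq5$ be odd, and let $E(\sigma)=(-1)^{d(\sigma)}$, where $d(\sigma)$ is the
number of unordered pairs of disjoint inversions of $\sigma$. Then $E(rjis)/E(rijs)$
is the sign of the word $rs$. It follows that $\phi_g=\pm D^\theta$ for every
$g\in S_N$, where $\theta_{ij}$ is $-1$ raised to the number of inversions of $g$
outside $\{i,j\}$. Each inversion not involving $i$ is counted $N-3$ times in
$\chi_i(\theta)$. So $\chi_i(\theta)=1$, and $g$ is a symmetry. For $g=(kl)$ and
$i,j\notin\{k,l\}$ we have $\theta_{ij}=-1$, which is incompatible with
\eqref{eq_link}. So there are no links, and $\G_E$ is a noncommutative extension of
the whole group $S_N$ by $\T^{N-1}$. As we see next, this cannot happen for $N=3$.
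\end{ex}

\section{Dimension three}\label{sec_three}

Let $\zeta=e^{2\pi\mathrm i/3}$, $p\in\C^*$ and $k,m\in\Z/3$. The two families
introduced in \cite{Kul} are given by the following arrays.
$$\begin{array}{c||c|c|c|c|c|c}
&123&132&213&231&312&321\\ \hline\hline
A_{p,k,m}(3)&1&p&p\zeta^k&\zeta^m&\zeta^{-m}&p\zeta^{-k}\\ \hline
SU_{p,m}(3)&1&p&p\zeta^{-m}&|p|^2\zeta^m&|p|^2\zeta^{-m}&|p|^2p\zeta^m
\end{array}$$
The group $U_q(2)$ corresponds to the datum generated by the link $(23)$ with
$a=-q$; compare \cite[Theorem 7.1]{Kul}. The two arrays in the table coincide when
$|p|=1$ and $k=-m$.

\begin{thm}\label{thm_three}
Apart from the case $|p|=1$, $k=-m$, the group $A_{p,k,m}(3)$ does not depend on
$p$; denote it by $A_{k,m}$. Every PW-quantum group of dimension $3$ is similar to
$\T^2$, $U_q(2)$, $A_{k,m}$ or $SU_{p,m}(3)$. Groups from different families are not
isomorphic, and
\begin{enumerate}
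\item $U_q(2)\cong U_{q'}(2)$ if and only if $q'\in\{q,\bar q,1/q,1/\bar q\}$;
\item $A_{k,m}\cong A_{k',m'}$ if and only if $(k',m')$ is $(k,m)$ or $(-m,-k)$;
\item $SU_{p,m}(3)\cong SU_{p',m'}(3)$ if and only if $m'=m$ and
$$p'\in\begin{cases}\{p,\ 1/\bar p,\ \zeta^m/p,\ \zeta^m\bar p\}&\text{for }|p|\neq1,\\
\{\zeta^{jm}p,\ \zeta^{jm}\bar p:j\in\Z\}&\text{for }|p|=1.\end{cases}$$
\end{enumerate}
\end{thm}

The list itself is Kula's. Part (1) is \cite[Theorem 7.1]{GS} when $q$ and $q'$ are
not roots of unity, and part (3) for $|p|\neq1$ is covered by \cite{NY2}.

\begin{proof}
{\bf Step 1: the Weyl data.} For $N=3$, the twisting functions are the $\T$-valued
functions that are constant on even words and on odd words. If a transposition is a
symmetry, the cocycle identity makes these two values mutually inverse, and then
the transposition is a link. Theorem \ref{thm_struct} leaves four cases.

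If $W$ is trivial, we get $\T^2$. If there is one block of size two, then $|W|=2$;
the datum is determined by the parameter $a$, and we get $U_{-a}(2)$. If there are
no links and $W=A_3$, then $\phi_{231}$ takes values $\zeta^m$ on even words and
$\zeta^k$ on odd words; this gives nine data $A_{k,m}$. If there is a single block,
then $E$ is a multiple of $D^c$. The common phase of the numbers $\chi_i(c)$ is some
$\zeta^m$, since their product is $1$. After relabelling we have $1\prec2\prec3$,
and balancedness gives
\begin{equation}\label{eq_c3}
c_{23}=p,\qquad c_{12}=p\zeta^{-m},\qquad c_{13}=\bar p\zeta^{-m}.
\end{equation}
This is $SU_{p,m}(3)$.

For the array of $A_{p,k,m}(3)$ we have $W\supset A_3$, with the cocycle of
$A_{k,m}$ on $A_3$. If $W=S_3$, there is a single block, and $q_B=1$ because $|E|$ is
$A_3$-invariant. Then \eqref{eq_c3} holds with $|p|=1$, and $k=-m$. In all other
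cases the datum is that of $A_{k,m}$.

\medskip\noindent{\bf Step 2: relabelling and conjugation.}
Put $E^\dagger(\sigma)=\overline{E(\sigma_3\sigma_2\sigma_1)}$. Taking adjoints in
\eqref{TD} shows that $\bar u$ satisfies the relations for $E^\dagger$. Doing this
twice gives a unitary matrix conjugate to $u$ by a positive diagonal matrix, and
such a matrix equals $u$. Hence $\G_{E^\dagger}=(\A,\bar u)$, which is isomorphic to
$\G_E$. The passage to $E^\dagger$ preserves $W$, and it acts on the three
parametrized families by
$$q\mapsto1/\bar q,\qquad(k,m)\mapsto(-m,-k),\qquad(p,m)\mapsto(1/\bar p,m).$$
Relabelling by $(23)$ gives $q\mapsto1/q$. Relabelling by any transposition gives
$(k,m)\mapsto(-m,-k)$, and even relabellings fix $(k,m)$. In the last family, $m$ is
unchanged by relabelling. If $|p|\neq1$, the only non-trivial relabelling that
preserves the form \eqref{eq_c3} is $(13)$, and it gives $p'=c_{21}=\zeta^m/p$. If
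$|p|=1$, every relabelling preserves this form, and $p'$ runs over the $c_{ij}$ with
$i\neq j$.

These operations generate exactly the equivalences in the statement. It remains to
prove that a group $\G_{E'}$ isomorphic to $\G_E$ is similar to $\G_E$ or to
$\G_{E^\dagger}$.

\medskip\noindent{\bf Step 3: isomorphisms.}
If $W(E)$ and $W(E')$ are both trivial, there is nothing to prove. By symmetry we
may assume that $W(E)$ is non-trivial. An isomorphism identifies $K_E$ with
$K_{E'}$, and by conjugacy of maximal tori we may assume that it preserves $T$. The
image $v$ of $u'$ then has three weights with sum zero, any two of which form a basis
of $\hat T$.

The weights of any corepresentation are permuted by $W(E)$. For $S_\cB$ this follows
from Proposition \ref{prop_levi}. For $\Gamma$ it follows by evaluating
$u^{\otimes n}$ in the representations of Lemma \ref{lem_monomial}, since every
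irreducible corepresentation occurs in some $u^{\otimes n}$. Up to relabelling,
$W(E)$ contains the transposition $(23)$ or a $3$-cycle. This element moves some
weight $\alpha\epsilon_2+\beta\epsilon_3$ of $v$ to another one, and these two weights
form a basis. Thus $\alpha^2-\beta^2=\pm1$ in the first case, and
$\alpha^2-\alpha\beta+\beta^2=1$ in the second. In both cases the weights of $v$ are
$\epsilon_1,\epsilon_2,\epsilon_3$ or their negatives. Replacing $E$ by $E^\dagger$ if
necessary, we may assume that $v$ and $u$ have the same weights.

If $\Gamma$ is trivial, Proposition \ref{prop_levi} shows that corepresentations are
determined by their weights. So $v$ is equivalent to $u$, and the groups are similar.
Otherwise $\Gamma=A_3$ and $\G_0=T$. Then $v\otimes\bar u$ has a non-zero
$\G_0$-fixed vector, so by Lemma \ref{lem_fixed} it contains a character
$\chi\in C(A_3)$. Since $u$ is irreducible, $v$ is equivalent to $\chi u$. The
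unitary $\chi$ is central and $\chi^3=1$, so $u\mapsto\chi u$ defines an endomorphism
of $\A$. It fixes the projections $z_{CB}$, hence $\chi$, so its cube is the
identity. It is thus an automorphism, and the groups are again similar.
\end{proof}

There are therefore six groups $A_{k,m}$ up to isomorphism, and $A_{k,m}$ is not
isomorphic to $A_{m,k}$ when $k\neq m$. The theorem also identifies $A_{p,0,0}(3)$
for non-real $p$ with $|p|\neq1$, a case left open in \cite{Kul}. It is the same
group as for real $p\neq\pm1$, namely $\T^2\rtimes A_3$.

\section{Final remarks and open problems}

Theorem \ref{thm_class} classifies PW-quantum groups together with their
fundamental corepresentations. We have determined the coarser relation of
isomorphism only for $N=3$, and that answer does not extend to $N=4$. Indeed, let $W$
be generated by the cycle $g=2314$, and let $\phi_g$ be a constant $\kappa$ with
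$\kappa^3=1$. The corresponding group consists of the monomial unitaries with
permutation $g^j$ whose non-zero entries have product $\kappa^j$. Restriction to the
first three coordinates identifies it with $\T^3\rtimes\Z/3$ for every $\kappa$. Yet
the data for $\kappa=1$ and $\kappa=\zeta$ are related neither by relabelling nor by
conjugation. It would be interesting to describe all such isomorphisms in terms of
Weyl data.

The assumption that $E$ is nowhere zero on $S_N$ cannot be dropped. If $E$ is the
indicator function of the cyclic shifts of $12\cdots N$, the diagonal quotient of
$\A$ is the C$^*$-algebra of the free group
$\langle g_1,\dots,g_N\mid g_1\cdots g_N=1\rangle$. For a PW-quantum group this
quotient is always $C(T)$. We do not address the classification for general
nondegenerate arrays. A natural first question is for which supports $S\subset S_N$
the quantum group is always a finite extension of some $\LL_c$.

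\end{document}
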